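# Atom interferometry with trapped Bose–Einstein condensates: Cancelling phase diffusion with spin rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped condensate can be interrogated for a long time, but collisions convert its atom-number fluctuations into phase noise. Grond *et al* found that even optimally controlled double-well sequences resolve energies only down to about $10^{-4}\mu$, where $\mu$ is the mean-field energy scale. We show that, in the description with one spatial mode per well, this limit can be removed while the wells stay separated and all scattering lengths stay fixed and positive. Rotations between two internal states turn the collisional clock shift into a phase that cancels the interaction phase. The cancellation holds for the many-body state, simultaneously for all atom numbers in a macroscopic window, and its error falls exponentially with the accumulation time $T$. For $N$ atoms the detectable energy then scales as $1/(NT)$ at all times beyond $O(\ln N/\mu)$. When the inter-state coupling equals the mean of the intra-state couplings, we also determine the widest possible window: the ratio of its ends is the square root of the ratio of those two couplings.

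## 1. Introduction

An interferometer measures an energy difference through the phase that it produces. The resolution improves with the accumulation time and with the precision of the phase readout. Trapped Bose–Einstein condensates should be good in both respects, since they can be held for seconds and prepared in squeezed states. Interactions spoil this prospect. The phase of each arm evolves at a rate that depends on its atom number, so number fluctuations become phase fluctuations [1, 2]. The phase-squeezed states that are best for readout suffer most.

Grond, Hohenester, Mazets and Schmiedmayer [3] optimized the trap geometry, the number squeezing and a refocusing pulse against this phase diffusion. They reached a minimal detectable energy of order $10^{-4}\mu$. They identified the ideal interferometer as one that uses clock states, generates squeezing through collisions, and then has no interaction-induced dephasing during phase accumulation. They also cautioned that these demands might be incompatible.

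Each of the known remedies gives something up. Number squeezing slows the diffusion [4], but optimized Gaussian inputs return to shot-noise scaling at strong interactions [5]. Rabi–Josephson interferometry keeps sub-shot-noise scaling, but the wells must stay coupled [6]. Pulses that average away the nonlinearity between two modes [7, 8] also have to couple the arms, and averaging over three axes reduces a static signal by $\sqrt3$. Nulling the scattering length at a Feshbach resonance has given coherence times near one second [9], but needs magnetically tunable states. Schemes with several components rely on tuned interaction coefficients [10] or on an attractive inter-state interaction [11].

A related problem occurs in microwave cavities, where a driven ancilla qubit can cancel the Kerr phase [12–14]. Quantum signal processing [15, 16] has recently been used there to build number-dependent phase gates [17] and to remove cross-Kerr terms [18]. We borrow the idea of processing a number-dependent frequency shift. Our setting differs in that there is no ancilla, and the shift per particle can be much *smaller* than the nonlinearity to be cancelled. Resolving individual number states, as in [12, 17, 18], would take a time of at least order $N/\mu$.

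Here we let the atoms act as their own ancilla. Section 2 introduces the model. Section 3 constructs the pulse sequences and proves that their range of atom numbers is optimal in an exactly solvable case. Section 4 treats general couplings and derives the sensitivity. To our knowledge, no earlier scheme cancels phase diffusion between separated arms, at fixed repulsive couplings, over a macroscopic range of atom numbers. As in the generic model of [3], we assume zero temperature and no loss. Section 5 discusses these restrictions.

## 2. Four-mode model description of atom interferometry

We consider the phase accumulation stage, of duration $T$, with no tunnelling between the wells. Each well supports one spatial mode and two internal states, labelled 1 and 2. With $\hbar=1$,

$$
H=H_L+H_R+\Delta E\,J_z,\qquad J_z=\tfrac12(n_L-n_R). \tag{1}
$$

The signal $\Delta E$ acts equally on both internal states. Each arm has the Hamiltonian

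$$
H_{\rm arm}=\tfrac12U_1n_1(n_1-1)+\tfrac12U_2n_2(n_2-1)+U_{12}n_1n_2+\mathbf B(t)\cdot\mathbf S, \tag{2}
$$

with $U_1,U_2>0$ and $U_{12}\ge0$. Here $\mathbf S=\frac12\sum_i\boldsymbol\sigma_i$ is the internal spin of the arm, with $\sigma_z=+1$ for state 1. The microwave field $\mathbf B(t)$ is common to both arms and may contain instantaneous pulses. For $\mathbf B=0$ and $n_2=0$ we recover the model of [3], with $U_1=2\kappa$.

The control conserves $n_L$ and $n_R$. It therefore commutes with the signal and cannot weaken it.

### 2.1. Pseudospin form of the interaction

For $n=n_1+n_2$ atoms in an arm, (2) becomes

$$
H_{\rm arm}=\tfrac12An(n-1)+D(n-1)S_z+K\big(S_z^2-\tfrac n4\big)+\mathbf B\cdot\mathbf S, \tag{3}
$$

where

$$
A=\frac{U_1+U_2+2U_{12}}4,\qquad D=\frac{U_1-U_2}2,\qquad K=\frac{U_1+U_2}2-U_{12}.
$$

The first term causes phase diffusion and is invariant under spin rotations. The second is the collisional clock shift, and the third twists the internal spin. We assume $D\neq0$ throughout. With $N$ the nominal total atom number, we measure energies in units of

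$$
\mu=\bar UN,\qquad \bar U=\tfrac13(U_1+U_2+U_{12})=A+\tfrac16K .
$$

### 2.2. Phase sensitivity and echo error

The interferometer starts and ends with the atoms in state 1. Let $J_x$ and $J_y$ be the usual left–right pseudospin components for that state. The minimal detectable energy is [3, 19]

$$
\Delta E^{\min}=\frac{\xi_R}{\sqrt N\,T},\qquad \xi_R=\frac{\sqrt N\,\Delta J_y}{|\langle J_x\rangle|}, \tag{4}
$$

with the moments evaluated at readout for $\Delta E=0$. Without control, the best number-squeezed input gives $\xi_R\propto\sqrt{\mu T}$, until coherence is lost altogether [3, 5].

Fix $0<\nu_-<\nu_+\le1$, and let the *window* $W$ consist of the integers between $\nu_-N$ and $\nu_+N$. Let $|n\rangle$ denote $n$ atoms in state 1, and let $\mathcal U$ be the propagator of one arm over the time $T$. We define the *echo error*

$$
\varepsilon=\min_{\alpha,\beta\in\mathbb R}\;\max_{n\in W}\;\big\|\,\mathcal U|n\rangle-e^{-i(\alpha n+\beta)}|n\rangle\big\| . \tag{5}
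$$

A phase that is affine in $n$ contributes only the global phase $\alpha(n_L+n_R)+2\beta$ to the interferometer. Moreover, sectors with different $(n_L,n_R)$ remain orthogonal. Hence every input $\psi$ of fixed total atom number obeys, up to a global phase,

$$
\big\|\psi(T)-e^{-i\Delta E\,TJ_z}\psi\big\|\le2\varepsilon+2\sqrt{p_{\rm out}}, \tag{6}
$$

where $p_{\rm out}$ is the probability that $n_L$ or $n_R$ lies outside $W$. If the total number varies between shots, (6) applies to each shot with the same pulses. A small $\varepsilon$ thus means that the device acts as an interaction-free interferometer on all states in the window.

## 3. Cancelling phase diffusion

In this section we take $K=0$, which holds to good approximation for the $^{87}$Rb clock states. Then $\bar U=A$, and the larger and smaller of $U_1,U_2$ are

$$
U_\gtrless=A(1\pm d),\qquad d=|D|/A<1 .
$$

At fixed $n$ the Hamiltonian (3) is now linear in $\mathbf S$. Its exact propagator is

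$$
\mathcal U=e^{-iATn(n-1)/2}\,u(n)^{\otimes n}, \tag{7}
$$

where $u(n)$ is the single-atom propagator generated by $\frac12[D(n-1)\sigma_z+\mathbf B(t)\cdot\boldsymbol\sigma]$. Writing $P=\langle1|u|1\rangle$ for the single-atom return amplitude, we have

$$
\langle n|\mathcal U|n\rangle=e^{-iATn(n-1)/2}P^{\,n}. \tag{8}
$$

### 3.1. A simple estimate

Averaging by rapid pulses cannot cancel the interaction. Every average of rotated interaction Hamiltonians is bounded below by $U_<n(n-1)/2$. We therefore need an effect of higher order.

Detune the field so that the spin does not precess when $n=n_0$. In a time $t$ it then precesses by $\varphi=Dt(n-n_0)$. Pulses can redirect the precession axis, and four successive intervals can produce

$$
e^{i\varphi\sigma_y/2}e^{i\varphi\sigma_x/2}e^{-i\varphi\sigma_y/2}e^{-i\varphi\sigma_x/2}=e^{i\varphi^2\sigma_z/2}+O(\varphi^3).
$$

Each atom traces a small loop, and together the atoms gain the phase $n\varphi^2/2$. Over the same time $4t$, the quadratic part of the collisional phase is $-2At(n-n_0)^2$. The two cancel near $n_0$ if $t=4A/(D^2n_0)$. The natural time scale is thus $1/(d^2\mu)$.

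This estimate is local in $n$ and serves only as motivation. To cancel the phase on a whole window, (8) suggests choosing $\arg P=AT(n-1)/2$. That is impossible. This target has slope $AT/2$ in $n$, whereas $\|\partial_nu\|\le|D|T/2<AT/2$.

The way out is that $\arg P$ enters (8) multiplied by $n$. We may add to it any multiple of $1/n$, at the price of a constant phase. This freedom lets us flatten the target near any chosen atom number.

### 3.2. Pulse sequences for a window of atom numbers

**Result 1.** *Let $K=0$ and*

$$
\frac{\nu_+}{\nu_-}<\sqrt{\frac{U_>}{U_<}} . \tag{9}
$$

*There are constants $C,c>0$, depending only on $d$ and $\nu_\pm$, with the following property. For every $N$ and every $T=2L/(|D|N)$, $L=1,2,\dots$, a sequence of $2L+1$ rotations achieves*

$$
\varepsilon\le C\sqrt N\,e^{-c\mu T}. \tag{10}
$$

To derive this, divide $T$ into $2L$ free intervals of length $t_0=1/(|D|N)$, so that $L=d\mu T/2$. The sign of $D$ and the difference between $n-1$ and $n$ amount to fixed rotations, which we absorb into the pulses $R_k\in SU(2)$. Then

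$$
u=R_{2L}\,e^{-ix\sigma_z/2}R_{2L-1}\cdots R_1\,e^{-ix\sigma_z/2}R_0,\qquad x=n/N. \tag{11}
$$

We use two facts, proved in the appendices.

**(A)** Every trigonometric polynomial $P(x)=\sum_{|j|\le L}p_je^{ijx}$ with $|P|\le1$ on the real line is the return amplitude of a sequence (11).

**(B)** Let $h$ be real-analytic on a compact interval $I\subset(0,2\pi)$, with $|h'|<1$ on $I$. Then for each $L$ there is a polynomial as in (A) with $|P-e^{iLh}|\le C'e^{-c'L}$ on $I$. The constants $C',c'>0$ depend only on $h$ and $I$.

We take $I=[\nu_-,\nu_+]$ and

$$
h(x)=\frac1d\Big(x+\frac{x_0^2}x\Big),\qquad h'(x)=\frac1d\Big(1-\frac{x_0^2}{x^2}\Big). \tag{12}
$$

The condition $|h'|<1$ holds on $I$ exactly when

$$
(1-d)\nu_+^2<x_0^2<(1+d)\nu_-^2 .
$$

Such an $x_0$ exists precisely under condition (9). With $n_0=Nx_0$ we have $Lh=\frac12AT(n+n_0^2/n)$. The total target phase is therefore

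$$
nLh-\tfrac12ATn(n-1)=\tfrac12AT\,(n+n_0^2), \tag{13}
$$

which is affine in $n$.

Choose $P$ by (B), realize it by (A), and set $\zeta=Pe^{-iLh}$. Since $|\zeta|\le1$, equations (8) and (13) give

$$
\big\|\mathcal U|n\rangle-e^{iAT(n+n_0^2)/2}|n\rangle\big\|^2=2-2\,{\rm Re}\,\zeta^n\le2n|\zeta-1|\le2NC'e^{-c'L}
$$

for all $n\in W$. This proves (10).

The error is smaller than any fixed power of $1/N$ once $\mu T$ exceeds a suitable multiple of $\ln N$. The bound keeps improving as $T$ grows.

The same construction gives any effective coupling $U_{\rm eff}$. One replaces the prefactor $1/d$ in (12) by $(A-U_{\rm eff})/|D|$, and takes a window around $x_0$ narrow enough that $|h'|<1$. The phase (13) then becomes $-U_{\rm eff}Tn^2/2$ plus an affine term. A negative $U_{\rm eff}$ reverses the twisting between the arms. It thus produces the time-reversed squeezed states that were sought, but not reached, in [3].

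### 3.3. The widest possible window

Condition (9) has a simple meaning. As $h'$ runs from $-1$ to $1$, the atoms go from spending all their time in the more repulsive state to spending it in the less repulsive one. At the limit $U_>\nu_-^2=U_<\nu_+^2$, the interaction energy is the same at both ends of the window. We now show that no control does better.

**Result 2.** *Let $K=0$, $\nu_+/\nu_->\sqrt{U_>/U_<}$ and $0<\delta<1$. There is an $\varepsilon_0>0$, depending only on $\delta$, such that for all sufficiently large $N$, every control $\mathbf B(t)$ with $1\le\mu T\le N^{1-\delta}$ has $\varepsilon\ge\varepsilon_0$.*

Some upper limit on $T$ is necessary. At the revival time $\mu T=2\pi N$ the prefactor in (7) equals one, and an ordinary spin echo works for all $n$.

Fix an integer $p\ge3$ with $p\delta>1$, and set $\varepsilon_0=2^{-p}$. Suppose that $\varepsilon<\varepsilon_0$ for arbitrarily large $N$. All estimates below are uniform in $T$ and in the control.

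*Smoothness of the single-atom phase.* Regard the atom number in $u$ as a complex variable. Put $b=|D|T/2\le N^{-\delta}$. For real $y$, the Dyson series in $z$ gives

$$
|P(y+z)-P(y)|\le e^{b|z|}-1,\qquad |P'(y)|\le b. \tag{14}
$$

By (8), $|P(n)|^n\ge\frac12$ on $W$, so $|P(n)|\ge1-1/n$. Hence $|P(y)|=1-o(1)$ on the real interval spanned by $W$. Let $f(y)$ be a continuous branch of $\arg P(y)$ on this interval.

For $|z|\le1/(4b)$, equation (14) puts $P(y+z)/P(y)$ within $\frac13$ of one. Its logarithm is analytic and bounded there. Cauchy's estimates and (14) therefore give

$$
f^{(k)}=O(b^k)\quad(k\ge1),\qquad |f'|\le b\,(1+o(1)). \tag{15}
$$

*Unwrapping the many-body phase.* With the optimal $\alpha,\beta$ from (5), define

$$
\Phi(y)=yf(y)-\tfrac12ATy(y-1)+\alpha y+\beta .
$$

For $n\in W$ we have $\Phi(n)=2\pi k_n+r_n$, with integers $k_n$ and $|r_n|\le\arcsin\varepsilon\le2\varepsilon$. By (15), $\Phi^{(p)}=O(Nb^p+b^{p-1})=o(1)$. The $p$th finite difference of $k_n$ thus has modulus at most $(2+o(1))/2\pi$. Being an integer, it vanishes, so $k_n$ is a polynomial of degree $\ell<p$.

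Suppose $\ell\ge2$. The $\ell$th difference of $k_n$ is then a nonzero integer. Taken instead with step $M=\lfloor(|W|-1)/\ell\rfloor$, it has modulus at least $M^\ell$, which is at least of order $N^2$. But by (15), $\Phi$ differs from an affine function by only $O(N^2(b+AT))=O(N\mu T)=o(N^2)$. This is a contradiction. Hence $k_n$ is affine, and absorbing it into $\alpha$ and $\beta$ gives

$$
f(n)=\tfrac12AT(n-1)-\alpha-\frac\beta n+\frac{r_n}n .
$$

*Comparing the ends of the window.* For $n$ and $n'=n+\lfloor\sqrt N\rfloor$ in $W$,

$$
\frac{f(n')-f(n)}{n'-n}=\frac{AT}2+\frac\beta{nn'}+O(N^{-3/2}).
$$

The remainder is $o(AT)$, because $AT\ge1/N$. The left side is bounded by (15), and we obtain

$$
\tfrac12TU_<\,(1-o(1))\le-\frac\beta{nn'}\le\tfrac12TU_>\,(1+o(1)).
$$

The lower bound at the upper end of $W$ and the upper bound at its lower end imply $U_<\nu_+^2\le U_>\nu_-^2$. This contradicts the hypothesis and proves Result 2.

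## 4. Interferometer performance

### 4.1. Arbitrary coupling constants

For $K\ne0$ the internal spin is twisted and (7) fails. We remove the twisting by the standard three-axis averaging [7, 8]. Because we apply it to the internal spin, it leaves the signal untouched.

Choose orthonormal axes with $\mathbf e_1+\mathbf e_2+\mathbf e_3=\sqrt3\,\hat{\mathbf z}$. Free evolution between a rotation and its inverse realizes the Hamiltonian $H_k$, obtained from (3) by setting $\mathbf B=0$ and replacing $S_z$ with $\mathbf e_k\cdot\mathbf S$. Using $\mathbf S^2=n(n+2)/4$, we find

$$
\bar H=\tfrac13\sum_kH_k=\tfrac12\bar Un(n-1)+\frac D{\sqrt3}(n-1)S_z . \tag{16}
$$

This is the model of section 3, with $d$ replaced by

$$
\bar d=\frac{|D|}{\sqrt3\,\bar U}=\frac{\sqrt3\,|U_1-U_2|}{2(U_1+U_2+U_{12})}<1 .
$$

We build each free interval from symmetric cycles of duration $t_c$,

$$
e^{-iH_1t_c/6}\,e^{-iH_2t_c/6}\,e^{-iH_3t_c/3}\,e^{-iH_2t_c/6}\,e^{-iH_1t_c/6}.
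$$

One cycle differs from $e^{-i\bar Ht_c}$ in norm by at most a numerical constant times $t_c^3\max_{j,k,l}\|[H_j,[H_k,H_l]]\|$ [20]. Each $H_k$ is a sum over atom pairs of terms of norm $O(\bar U)$. Only connected triples of pairs contribute to the double commutator, and there are $O(N^4)$ of these. Adding the errors of $T/t_c$ cycles to (10) gives the general statement.

**Result 3.** *Let $U_1\ne U_2$, let $U_{12}\ge0$ be arbitrary, and suppose $(\nu_+/\nu_-)^2<(1+\bar d)/(1-\bar d)$. Put $t_0=1/(\bar d\mu)$. For $T$ a multiple of $2t_0$ and $t_0$ a multiple of $t_c$, spin rotations achieve*

$$
\varepsilon\le C\sqrt N\,e^{-c\mu T}+CN(\mu T)(\mu t_c)^2, \tag{17}
$$

*where $C,c>0$ depend only on $\bar d$ and $\nu_\pm$.*

No fine tuning of the couplings is therefore required. The price is a narrower window and a pulse rate that, according to this bound, grows as a power of $N$ and $\mu T$.

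### 4.2. Minimal detectable energy

Take a symmetric window $\nu_\pm=(1\pm w)/2$ that satisfies the condition of Result 1 or Result 3. Its relative width $w$ does not depend on $N$. For all allowed $T\ge C''\ln N/\mu$, and small enough $t_c$ if $K\neq0$, we have $\varepsilon\le N^{-3}$. Since $J_x$ and $J_y$ have norm $N/2$, equation (6) then shows that their first and second moments differ from the interaction-free values by $O(N^{-1}+N^2\sqrt{p_{\rm out}})$.

For a binomial input, Hoeffding's inequality gives $p_{\rm out}\le2e^{-w^2N/2}$. Hence $\xi_R=1+o(1)$ at all these times.

Phase squeezing survives as well. For even $N$, take the cosine state [21], whose amplitudes in the $J_z$ basis are proportional to $\cos(\pi m/wN)$ for $|m|\le wN/2$ and zero otherwise. It has $p_{\rm out}=0$. Put $v=2m/N$ and $r=\sqrt{1-v^2}$, and let $g(v)=w^{-1/2}\cos(\pi v/2w)$. The matrix elements of $J_\pm$ approach $Nr/2$, so the sums over $m$ converge to

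$$
\frac{\langle J_x\rangle}N\to\frac12\int_{-w}^wrg^2\,dv,\qquad
\Delta J_y^2\to\int_{-w}^w\big(rg'+\tfrac12r'g\big)^2dv .
$$

Inserting these limits into (4) gives

$$
\boxed{\;\Delta E^{\min}=\frac{C_w+o(1)}{NT}\;}\qquad
C_w=\frac{2\big[\int(rg'+\frac12r'g)^2dv\big]^{1/2}}{\int rg^2\,dv}, \tag{18}
$$

with $C_w\simeq\pi/w$ for small $w$. The $o(1)$ term vanishes as $N\to\infty$, uniformly in $T$.

This is Heisenberg scaling in both atom number and time, obtained with a linear readout. Number squeezing alone gives $\Delta E^{\min}/\mu\propto(N\mu T)^{-1/2}$ over a limited time [3, 5]. Equation (18) gives $\Delta E^{\min}/\mu\propto(N\mu T)^{-1}$ with no upper limit on $T$.

### 4.3. Imperfect knowledge of the trap

Suppose that $K=0$ and that all couplings are $\lambda$ times their design values, for example because the confinement has drifted. The pulses are unchanged. The variable in (11) becomes $x=n_\lambda/N$, with $n_\lambda=\lambda(n-1)+1$. As long as $x\in I$, the atoms return to state 1 with the accuracy (10), and the phase (13) becomes

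$$
\frac{AT}2\Big[n+\frac{n_0^2}\lambda+\frac{(\lambda-1)\,n_0^2}{\lambda\,n_\lambda}\Big].
$$

Its second derivative in $n$ is $AT\lambda(\lambda-1)n_0^2/n_\lambda^3$. This is smaller than the uncontrolled curvature by a factor of order $|\lambda-1|/N$. The sequence thus tolerates a common calibration error, as well as fluctuations of the atom number.

## 5. Influence of effects outside the model

For the $^{87}$Rb clock states, the scattering lengths are approximately $a_{11}=100.4$, $a_{12}=98.0$ and $a_{22}=95.4$ Bohr radii [22]. If both states share one spatial mode, $|D|/\bar U\approx0.025$ and $|K|/\bar U\approx10^{-3}$. The window is about 1.5% wide by Result 3, and would be about 2.6% wide with $K$ tuned to zero.

For $\mu=2\pi\times1$ kHz, the time scale $1/(d^2\mu)$ is about 0.25 s, and a sequence must last many times longer. We have not optimized the constants in (10) and (17), and we do not claim that these sequences are practical for rubidium. A larger difference between $U_1$ and $U_2$ helps. The two states could, for instance, be two sub-wells of different stiffness inside each arm, with $U_{12}=0$ and with $\mathbf B$ supplied by their tunnelling and bias.

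The single-mode description requires that the state-dependent mean field does not excite spatial modes. Atom loss, thermal excitations, noise in $\mathbf B$ and finite pulse durations are also outside (2). They will limit $T$ in an experiment. Equation (18) shows that the coherent interaction dynamics, which set the limit in [3], need not do so.

## 6. Summary and conclusions

Within the model with one spatial mode per well, repulsive interactions impose no floor on the energy resolution of a double-well interferometer whose atoms have two internal states with $U_1\ne U_2$. Spin rotations cancel the interaction phase over a macroscopic window of atom numbers, without coupling the arms or reducing the signal. Collisions can therefore generate squeezing during splitting and be neutralized afterwards, with no change of scattering length.

For $U_{12}=(U_1+U_2)/2$ the error is exponentially small in $\mu T$, and the threshold $\nu_+/\nu_-=\sqrt{U_>/U_<}$ is sharp at times polynomially below the revival time. For other couplings we have proved only that the window of Result 3 is sufficient. Its optimal width, and the case $U_1=U_2$, remain open.

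## Appendix A. Synthesis of the pulses

Statement (A) is the Shinnar–Le Roux construction [23], also known as generalized quantum signal processing [16]. We include the short proof.

The function $1-|P|^2$ is a nonnegative trigonometric polynomial of degree at most $2L$. By the Fejér–Riesz theorem it equals $|Q|^2$, where $Q$ can be chosen with frequencies between $-L$ and $L$. Thus $\mathbf v=(P,Q)^T$ is a unit vector for all real $x$, of the form

$$
\mathbf v(x)=\sum_{j=-k/2}^{k/2}\mathbf v_je^{ijx},\qquad k=2L .
$$

For $k\ge1$, the coefficient of $e^{ikx}$ in $\|\mathbf v\|^2=1$ gives $\langle\mathbf v_{-k/2},\mathbf v_{k/2}\rangle=0$. We can therefore choose $R_k\in SU(2)$ with $R_k^\dagger\mathbf v_{-k/2}\propto|1\rangle$ and $R_k^\dagger\mathbf v_{k/2}\propto|2\rangle$.

The unit vector $e^{ix\sigma_z/2}R_k^\dagger\mathbf v(x)$ has the same form, with $k$ replaced by $k-1$. After $2L$ steps a constant unit vector remains, which we write as $R_0|1\rangle$. Reversing the steps gives (11).

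## Appendix B. Approximation of the target phase

We prove (B) by cutting off $e^{iLh}$ outside $I$ and truncating its Fourier series.

Choose $I'=[x_1,x_2]\subset(0,2\pi)$ with $I$ in its interior, and $\gamma,\eta>0$, such that $h$ is analytic with $|h'|\le1-\gamma$ on the rectangle ${\rm Re}\,z\in I'$, $|{\rm Im}\,z|\le\eta$. On this rectangle $|{\rm Im}\,h(z)|\le(1-\gamma)|{\rm Im}\,z|$. Put

$$
s(x)=\frac{4(x-x_1)(x_2-x)}{(x_2-x_1)^2},
$$

and fix an integer $q\ge2/\min_Is$. For an integer $p\ge2$, define the polynomial

$$
\chi(x)=\sum_{k=p}^{qp}\binom{qp}k s^k(1-s)^{qp-k}.
$$

On $I'$, this is the probability of at least $p$ successes in $qp$ trials with success probability $s$. Thus $0\le\chi\le1$ on $I'$, and $\chi$ vanishes at both ends. On $I$ the mean number of successes is at least $2p$, so the Chernoff bound gives $1-\chi\le e^{-p/4}$.

Let $G=\chi e^{iLh}$ on $I'$ and $G=0$ on the rest of $[0,2\pi]$. This function is continuous and $|G|\le1$. For $|j|>L$, deform the contour in

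$$
G_j=\frac1{2\pi}\int_{I'}\chi\,e^{i(Lh-jx)}\,dx
$$

to the arc $z=x-i\eta\,s(x)\,{\rm sgn}\,j$. On the arc,

$$
\big|e^{i(Lh(z)-jz)}\big|\le e^{-\gamma\eta|j|s(x)} .
$$

Let $C_0=1+\eta\sup|s'|$, with the supremum taken over the rectangle. Then $|dz/dx|\le C_0$, $|s(z)|\le C_0s(x)$ and $|1-s(z)|\le1+C_0$. Since $s(x)^k\le s(x)^p$ for $k\ge p$, the binomial theorem gives

$$
|\chi(z)|\le\big(C_1s(x)\big)^p,\qquad C_1=(1+2C_0)^q .
$$

Now choose $p=\lfloor\gamma\eta L/C_1\rfloor$. Maximizing the integrand over $s\ge0$ yields

$$
|G_j|\le C_0\Big(\frac{C_1p}{e\gamma\eta|j|}\Big)^p\le C_0\,e^{-p}\Big(\frac L{|j|}\Big)^p .
$$

The Fourier series of $G$ therefore converges absolutely. Its truncation $G^{(L)}$ to $|j|\le L$ satisfies

$$
\sup|G-G^{(L)}|\le\rho,\qquad \rho=\frac{2C_0L}{p-1}\,e^{-p},
$$

and $L/(p-1)$ is bounded independently of $L$.

Set $P=G^{(L)}/(1+\rho)$. Then $|P|\le1$ everywhere, and on $I$

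$$
|P-e^{iLh}|\le2\rho+e^{-p/4}\le C'e^{-c'L},\qquad c'=\frac{\gamma\eta}{4C_1}.
$$

For the finitely many $L$ with $p<2$, take $P=0$ and enlarge $C'$. This proves (B).
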